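\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{An exact Calabi--Yau form on $(\C^*)^n$ without a single SYZ fiber}
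\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan recently found an exact K\"ahler form on $(\C^*)^2$ with no almost-toric fibration. That form is not Ricci-flat, and its special Lagrangian tori still fill an open dense set. For every $n\ge2$ we construct an exact K\"ahler form on $(\C^*)^n$ which solves the Calabi--Yau equation for the logarithmic volume form, and for which every Lagrangian torus is null-homologous and has nonzero Maslov class. Thus no holomorphic volume form admits even one special Lagrangian torus, and there is no SYZ fibration, local or global, whatever singularities are allowed. The metric is incomplete. We show that for $n=2$ it has to be.
\end{abstract}

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed to build the mirror of a Calabi--Yau manifold from a fibration by special Lagrangian tori. Auroux \cite{Auroux} developed this proposal for complements of anticanonical divisors, and Collins, Jacob and Lin \cite{CJL} found such fibrations for complete Tian--Yau metrics on surfaces.

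The simplest such complement is $X_n=(\C^*)^n$. Write $z_j=e^{x_j+iy_j}$ and $d^c=i(\bar\partial-\partial)$, and put
\[
\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n},\qquad
\Phi_0=\frac12\sum x_j^2,\qquad
\lambda_0=d^c\Phi_0=\sum x_j\,dy_j,\qquad \omega_0=d\lambda_0 .
\]
Then $(X_n,\omega_0)$ is the flat cotangent bundle $T^*\T^n$, fibered by the special Lagrangian tori $\{x=\mathrm{const}\}$. Since $\omega_0^n$ is a constant multiple of $\Omega\wedge\bar\Omega$, the Calabi--Yau equation for $\Omega$ reads $\omega^n=\omega_0^n$.

Yuan \cite{Yuan} showed that changing the exact K\"ahler form can destroy the global fibration. Up to a constant factor, his form on $X_2$ is $dd^c\Phi_Y$, where
\begin{equation}\label{eq:yuan}
\Phi_Y=\log\bigl(1+|z_1|^2+|z_2|^2+\tfrac14|z_1^2+z_2^2|^2\bigr).
\end{equation}
It has no almost-toric fibration \cite[Theorem 1.4]{Yuan} and, for the volume form $\Omega$, no special Lagrangian fibration with compact fibers. For $n\ge3$ his product examples exclude smooth Lagrangian torus fibrations. These forms are not Ricci-flat. Moreover, special Lagrangian tori foliate an open dense subset, so the obstruction lies only in completing that family.

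We show that the fibers themselves can be absent, even for a solution of the Calabi--Yau equation. All Lagrangian submanifolds in this paper are smooth and embedded.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a real-analytic exact K\"ahler form $\omega$ on $(\C^*)^n$ with $\omega^n=\omega_0^n$ such that every Lagrangian torus $L$ is null-homologous and has nonzero Maslov class $\pi_2(X_n,L)\to\Z$.

The metric is flat. In fact $\omega=\Psi^*\omega_0$ for an injective holomorphic map $\Psi:X_n\to X_n$ which is homotopic to the identity and satisfies $\Psi^*\Omega=\Omega$.
\end{theorem}

The theorem concerns individual tori. The first two consequences below therefore need no hypothesis on a base, on properness, or on the density of regular fibers.

\begin{corollary}[Obstructions to fibrations]\label{cor:fibrations}
The form $\omega$ of Theorem~\ref{thm:main} has the following properties.
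\begin{enumerate}[label=\textup{(\roman*)}]
\item For every holomorphic volume form on $X_n$, there is no special Lagrangian torus. If $n=2$, there is no closed special Lagrangian surface of any genus.
\item If $Y\subset X_n$ is closed and has zero $(2n-2)$-dimensional Hausdorff measure, then no Lagrangian foliation of $X_n\setminus Y$ has a torus leaf. In particular, there is no Lagrangian torus fibration whose critical set has codimension at least three.
\item If $n=2$, there is no almost-toric fibration.
\end{enumerate}
\end{corollary}

Our metric is incomplete. In complex dimension two this cannot be avoided.

\begin{theorem}[Sharpness for surfaces]\label{thm:sharp}
A K\"ahler form on $(\C^*)^2$ which is exact, Ricci-flat and complete is flat. It admits a smooth torus fibration over $\R^2$ which is special Lagrangian for every holomorphic volume form of constant norm. If any one of the three hypotheses is dropped, there are examples with no smooth Lagrangian torus fibration.
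\end{theorem}

In Section~\ref{sec:light} we use Hofer geometry to define \emph{light} compact sets. By Gromov's intersection theorem, they contain no homologically nontrivial Lagrangian torus. The main step is in Section~\ref{sec:cutting}. For large $N$, the shear $(z,w)\mapsto(ze^{w^N},w)$ hardly moves the part of a compact set in $\{|w|<1\}$, and it shreds the rest into pieces too thin to affect lightness. In Section~\ref{sec:construction} we compose infinitely many such shears, so that every compact subset of the limiting image is light. Section~\ref{sec:complete} proves Theorem~\ref{thm:sharp}.

\paragraph*{\normalfont\itshape Significance and scope.}
The forms $\omega$ and $\omega_0$ share their complex structure, cohomology class, parallel holomorphic volume form and local geometry. These data therefore do not guarantee a single graded Lagrangian torus from which to start a mirror construction.

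Unlike \eqref{eq:yuan}, our form comes from a limiting process and has infinite volume. We do not know whether a complete exact K\"ahler form on $X_n$ can lack homologically nontrivial Lagrangian tori, or whether Theorem~\ref{thm:sharp} holds for $n\ge3$. Apart from Corollary~\ref{cor:fibrations}(iii), we make no claim about fibrations all of whose regular fibers have nonzero Maslov class.

\paragraph*{\normalfont\itshape Attribution.}
Infinite compositions of shears are a standard source of Fatou--Bieberbach domains, as in the work of Dixon--Esterle, Stens{\o}nes and Globevnik \cite{DE,Stensones,Globevnik}. The symplectic tools in Section~\ref{sec:light} are variants of known ones and are credited there. The new ingredient is Proposition~\ref{prop:cut}. The flatness assertion in Theorem~\ref{thm:sharp} adapts Anderson's minimal hypersurface method \cite{Anderson}, and we claim little novelty for it. Far more general results on complete Ricci-flat four-manifolds with finite $b_2$ are due to Ozuch \cite{Ozuch}.

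\section{Light sets and Lagrangian tori}\label{sec:light}

Let $(M,\omega_M)$ be a connected noncompact symplectic manifold. Let $\mathcal G$ be the group of compactly supported Hamiltonian isotopies starting at the identity, modulo smooth compactly supported homotopies through such isotopies with fixed endpoints. For $g\in\mathcal G$ put
\[
\ell(g)=\inf\int_0^1\max_M H_\sigma\,d\sigma ,
\]
where $H$ runs over the compactly supported Hamiltonians generating representatives of $g$. The function $\ell$ is nonnegative, subadditive and invariant under conjugation. For $F\in C_c^\infty(M)$ let $\phi_F^T\in\mathcal G$ be its flow up to time $T$. By subadditivity we may define
\[
\nu(F)=\lim_{T\to\infty}\frac{\ell(\phi_F^T)}T=\inf_{T>0}\frac{\ell(\phi_F^T)}T .
\]
This is a one-sided version of the asymptotic Hofer length studied in \cite{PS}. Clearly $\nu(cF)=c\nu(F)$ for $c>0$.

In the next lemma, part (b) is modeled on the Poisson bracket inequality of Entov, Polterovich and Zapolsky \cite{EPZ}. Part (c) is Sikorav's trick \cite{Sikorav}; see also \cite{KZ}.

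\begin{lemma}\label{lem:hofer}
Let $F,G\in C_c^\infty(M)$ and $T>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F\le G$, then $\nu(F)\le\nu(G)$.
\item One has
\[
\nu(F+G)\le\nu(F)+\frac{\ell(\phi_G^T)}T+\frac T2\,\|\{F,G\}\|_\infty .
\]
In particular, $\nu(F+G)\le\nu(F)+\nu(G)$ if $\{F,G\}=0$.
\item Let $V$ be a complete symplectic vector field with flow $\vartheta_\sigma$, and let $E=\supp G$. Suppose that $\omega_M(V,\cdot)=df$ near $E$ with $|f|\le b$, and that $\vartheta_\sigma(E)\cap E=\varnothing$ for all $\sigma\ge c$, where $c>0$. Then for every integer $k\ge1$,
\[
\ell(\phi_G^T)\le\frac Tk\max G+k^2bc .
\]
In particular, $\nu(G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The path $\phi_G^{-\sigma}\phi_F^\sigma$ is generated by $(F-G)\circ\phi_G^\sigma\le0$.

(b) The path $\phi_F^\sigma\phi_G^\sigma$ is generated by $F+G\circ\phi_F^{-\sigma}$, which differs from $F+G$ by at most $\sigma\|\{F,G\}\|_\infty$. Hence $\phi_{F+G}^T=\phi_F^Tg$ with
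$\ell(g)\le\ell(\phi_G^T)+\frac12T^2\|\{F,G\}\|_\infty$.
The element $\phi_{F+G}^{kT}$ is the product of $\phi_F^{kT}$ and $k$ conjugates of $g$. Apply $\ell$, divide by $kT$, and let $k\to\infty$.

(c) Cut off $f$ to a compactly supported function, keeping $|f|\le b$. For $0\le j<k$, the Hamiltonian $\pm jc\,f\circ\vartheta_{-jc\sigma}$, $0\le\sigma\le1$, with the appropriate sign, generates an element $\psi_j$ whose endpoint agrees with $\vartheta_{jc}$ on $E$. We have $\ell(\psi_j^{\pm1})\le jbc$, and the sets $\psi_j(E)$ are pairwise disjoint.

Put $g=\phi_G^{T/k}$ and $g_j=\psi_jg\psi_j^{-1}$. Then $g=g_je_j$, where $e_j=\psi_j(g^{-1}\psi_j^{-1}g)$ satisfies $\ell(e_j)\le2jbc$. Thus $\phi_G^T=g^k$ is the product of $g_0\cdots g_{k-1}$ and conjugates of the $e_j$. Since the supports are disjoint, $g_0\cdots g_{k-1}$ is the time-$T/k$ flow of $\sum_jG\circ\psi_j^{-1}$, whose maximum is $\max G$. The estimate follows.
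\end{proof}

The following name is chosen by contrast with the heavy sets of \cite{EP}.

\begin{definition}
A compact set $K\subset M$ is \emph{light} if there is $F\in C_c^\infty(M)$ with $F\ge0$, $F>1$ on $K$, and $\nu(F)<1$. We call $F$ a \emph{witness} for $K$.
\end{definition}

The empty set is light, and so are compact subsets of light sets. Open symplectic embeddings take light sets to light sets. The inequality $\nu(F)<1$ is certified by one compactly supported homotopy, so a light set is already light in some relatively compact connected open subset of $M$.

From now on we write $X=X_2$, with coordinates and boxes
\[
(z,w)=(e^{x+iy},e^{s+it}),\qquad P_R=\{|x|\le R,\ |s|\le R\}.
\]
A compact subset of a cylinder is \emph{inessential} if the angular coordinate has a real-valued branch near it. This holds whenever the set misses a path joining the two ends, since loops in the complement of such a path have winding number zero.

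\begin{lemma}[Invariant ends]\label{lem:ends}
Let $S\subset(X,\omega_0)$ be compact and let $a>0$. Suppose that $S\cap\{|x|\ge a\}$ is invariant under rotation of $z$, and that its slices $\{w:(z,w)\in S\}$ are inessential. If $S\cap\{|x|\le a+3\}$ is light, then $S$ is light.
\end{lemma}

\begin{proof}
Let $F$ be a witness for $S\cap\{|x|\le a+3\}$. For small $\delta>0$ choose a smooth $H:X\to[0,1]$ which equals $1$ on $S$, is supported in the $\delta$-neighborhood of $S$, and is independent of $y$ where $|x|\ge a+1$. The last property is achieved by averaging over $y$ and interpolating in $a+\frac12\le|x|\le a+1$.

Write $H=\sum_{i=0}^m\chi_i(x)H$ using a partition of unity, where $\chi_0=1$ for $|x|\le a+1$ and $\chi_0=0$ for $|x|\ge a+2$. The summands Poisson commute, because $\partial_yH=0$ wherever some $\chi_i'\ne0$. For small $\delta$ we have $\chi_0H\le F$. By compactness, we may also take $\delta$ and the supports of $\chi_1,\dots,\chi_m$ so small that $t$ has a branch near $\supp(\chi_iH)$ for each $i\ge1$. Lemma~\ref{lem:hofer}(c), with $V=\partial_s$, gives $\nu(\chi_iH)=0$ for these $i$. Hence $\nu(H)\le\nu(F)<1$, and $(1+\epsilon)H$ is a witness for $S$ when $\epsilon>0$ is small.
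\end{proof}

We use two classical results on Lagrangian embeddings.

\begin{theorem}[{Gromov \cite[\S2.3.B$'_3$]{Gromov}}]\label{thm:gromov}
Two nonempty closed Lagrangians in $T^*\T^m$ which are isotopic through exact Lagrangian embeddings intersect.
\end{theorem}

\begin{theorem}[Viterbo \cite{Viterbo}]\label{thm:viterbo}
Every Lagrangian torus in $\C^n$ carries a loop whose Maslov index lies in $[2,n+1]$.
\end{theorem}

The first gives the obstruction we need, by Polterovich's suspension argument \cite{Polterovich98}.

\begin{proposition}\label{prop:no-torus}
If $K\subset(X,\omega_0)$ is light, then every Lagrangian torus $L\subset(X_n,\omega_0)$ contained in $K\times X_{n-2}$ is null-homologous in $X_n$.
\end{proposition}

\begin{proof}
Otherwise $H^1(X_n;\R)\to H^1(L;\R)$ is an isomorphism. After a translation in $x_1,\dots,x_n$, which preserves lightness, we may then assume that $\lambda_0|_L$ is exact.

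Let $F$ be a witness for $K$. There are $T>0$ and a representative $h_\sigma$ of $\phi_F^T$ whose Hamiltonian satisfies $\int_0^1\max H_\sigma\,d\sigma<T$. The loop $g_\sigma=h_\sigma\phi_F^{-T\sigma}$ is contractible, and its Hamiltonian $G_\sigma$ satisfies $G_\sigma\circ g_\sigma=H_\sigma\circ g_\sigma-TF$. Therefore
\[
\int_0^1\min_K(-G_\sigma\circ g_\sigma)\,d\sigma>0 .
\]
Reparametrize the loop and its contraction so that they are stationary near $\sigma=0,1$. This does not change the integral. Choose a smooth function $c$ on $\R/\Z$ with mean zero such that $c(\sigma)<\min_K(-G_\sigma\circ g_\sigma)$ for all $\sigma$.

On $X\times T^*(\R/\Z)$, with the form $\omega_0+dp\wedge d\sigma$, the suspension
\[
\widehat g(q,p,\sigma)=\bigl(g_\sigma(q),\ p-G_\sigma(g_\sigma(q)),\ \sigma\bigr)
\]
is a symplectomorphism. It is the identity for $q$ outside a large box. That region carries all of the first homology, so $\widehat g$ is exact. The same holds for each loop in the contraction. Extend these maps by the identity on $X_{n-2}$. It follows that
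\[
\widehat g\bigl(L\times\{p=0\}\bigr)\qquad\text{and}\qquad L\times\{p=c(\sigma)\}
\]
are isotopic through exact Lagrangians in $T^*\T^{n+1}$. They are disjoint, since $p>c(\sigma)$ on the first. This contradicts Theorem~\ref{thm:gromov}.
\end{proof}

The next lemma is not new; see \cite{Viterbo} and, for $n=2$, \cite{Polterovich91}. We include a reduction to Theorem~\ref{thm:viterbo}.

\begin{lemma}\label{lem:maslov}
A null-homologous Lagrangian torus $L\subset(X_n,\omega_0)$ has nonzero Maslov class on $\pi_2(X_n,L)$.
\end{lemma}

\begin{proof}
The image of $\pi_1(L)$ in $\Z^n$ has rank $m<n$. The corresponding cover is symplectomorphic to $\C^{n-m}\times X_m$, and $L$ lifts to it with $\pi_1(L)\to\pi_1(X_m)$ surjective. Let $\zeta$ be the first coordinate of $\C^{n-m}$, and in this proof let $(x,y)$ denote the coordinates of $X_m$.

Suppose that the Maslov class vanishes on disks. Then the class $\mu\in H^1(L;2\Z)$ defined by the constant frame is pulled back from $X_m$. For $a\in\Z^m$, the symplectomorphism
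\[
(\zeta,x,y)\longmapsto\bigl(e^{-i\langle a,y\rangle}\zeta,\ x+\tfrac12|\zeta|^2a,\ y\bigr)
\]
changes $\mu$ by the pullback of $-2a$. We may thus assume that $\mu=0$.

Next let $\gamma(y)=\sum_{j=1}^mR^je^{iy_j}$. Replacing $\zeta$ by $\zeta+\gamma(y)$ changes the area form of $\C$ by a term $d(\sum\beta_j(\zeta,y)\,dy_j)$. Hence $(\zeta,x,y)\mapsto(\zeta+\gamma(y),x-\beta,y)$ is symplectic. Scaling $\gamma$ joins it to the identity, so it keeps $\mu=0$. Put $k=n+1$ and take $R$ large. If $y\ne y'$ and $ky=ky'$ in the torus, then $|\gamma(y)-\gamma(y')|>2\max_L|\zeta|$. Consequently the symplectic covering $(x,y)\mapsto(x/k,ky)$ is injective on the new torus.

Apply this covering, translate so that all $x_j>0$, and map $(x_j,y_j)$ to $\sqrt{2x_j}\,e^{iy_j}\in\C$. We get a Lagrangian torus in $\C^n$. The Maslov index of a loop on it is twice the sum of its winding numbers in the last $m$ coordinates, and so is divisible by $2k$. This contradicts Theorem~\ref{thm:viterbo}.
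\end{proof}

\section{Cutting by holomorphic shears}\label{sec:cutting}

A \emph{half-space} of $X$ is a set $W=\{\pm x\le R\}$ or $W=\{\pm s\le R\}$, with $R\in\R$. For $W=\{s\le0\}$ define
\[
\gamma_N^W(z,w)=\bigl(ze^{w^N},w\bigr),\qquad N\ge1 .
\]
For other half-spaces, define $\gamma_N^W$ by conjugating with maps $w\mapsto cw^{\pm1}$ and with the exchange of $z$ and $w$. These conjugating maps preserve $\omega_0$. Each $\gamma_N^W$ is a holomorphic automorphism which preserves $\Omega$ and is homotopic to the identity. As $N\to\infty$, it converges to the identity locally uniformly on $\Int W$.

Throughout this section, $\omega=\alpha^*\omega_0$ for some holomorphic automorphism $\alpha$ of $X$. Lightness refers to $(X,\omega)$ unless stated otherwise.

\begin{proposition}[Cutting]\label{prop:cut}
Let $W$ be a half-space, $K\subset X$ a holomorphically convex compact set, and $C\subset X$ a closed set. Assume that $C$ is compact or that $\omega=\omega_0$. If $K\cap W\cap C$ is light, then $\gamma_N^W(K)\cap C$ is light for all large $N$.
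\end{proposition}

The proof rests on two lemmas. The first makes $\omega$ standard at infinity, by the method of Eliashberg and Gromov \cite{EG}.

\begin{lemma}\label{lem:transfer}
Let $O\Subset X$ be open. There is a K\"ahler form $\omega'$, equal to $\omega$ on $O$ and to a constant multiple of $\omega_0$ outside a compact set, such that every compact subset of $O$ which is light in $(X,\omega')$ is light in $(X,\omega)$.
\end{lemma}

\begin{proof}
Let $u$ and $\varrho$ be smooth strictly plurisubharmonic functions, with $\varrho$ exhausting, and let $c\in\R$. Take a compactly supported function $\chi$ of $\varrho$ which equals $1$ on $\{\varrho\le c+1\}$. Take a smooth convex function $h$ which vanishes exactly on $(-\infty,c]$ and is affine near $+\infty$. Then
\begin{equation}\label{eq:patch}
\chi u+A\,h(\varrho)
\end{equation}
is strictly plurisubharmonic for all large $A$, and it equals $u$ on $\{\varrho\le c\}$.

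Let $\Phi=\Phi_0\circ\alpha$. Apply \eqref{eq:patch} with $u=\Phi$, $\varrho=\Phi_0$ and $O\subset\{\varrho<c\}$. Call the result $\Phi'$, and put $\omega'=dd^c\Phi'$.

Suppose that $S\subset O$ is light for $\omega'$. It is then light in $(O',\omega')$ for some open $O'$ with $O\subset O'\Subset X$. Apply \eqref{eq:patch} with $\varrho=\Phi$ and $O'\subset\{\varrho<c\}$ to both $u=\Phi'$ and $u=\Phi$, using the same $\chi,h,A$. Call the results $u_1$ and $u_2$. Their difference has compact support and vanishes on $O$. Moser's argument gives a symplectomorphism $(X,dd^cu_1)\to(X,dd^cu_2)$ which is the identity on $O$.

In the coordinates defined by $\alpha$, the function $u_2$ depends only on $(x_1,x_2)$ and has positive definite Hessian. Replacing $(x_1,x_2)$ by $\nabla u_2$ and keeping the angles is therefore a symplectic embedding $(X,dd^cu_2)\to(X,\omega)$. It is the identity on $O'$. By composition, $(O',\omega')$ embeds in $(X,\omega)$ by a map fixing $S$, so $S$ is light for $\omega$.
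\end{proof}

The second lemma contains the main estimate. The pieces created by the shear can be displaced with energy $O(N^{-2})$, while the Poisson brackets needed to attach them are only $O(N)$.

\begin{lemma}[Perforation]\label{lem:perforation}
Let $Q\subset X$ be compact, let $b>0$, and let $\cK\subset Q\times\{u\in\C:|\re u|\le b\}$ be closed, with slices $\cK_q\subset\C$ for $q\in X$. Assume:
\begin{itemize}
\item[$(*)$] if $s(q)=0$ and $0\notin\cK_q$, then a path in $\C\setminus\cK_q$ joins $0$ to $\{|\re u|>b\}$.
\end{itemize}
Put
\[
S_\infty=\{q:s(q)\le0,\ 0\in\cK_q\},\qquad S_N=\{q:w(q)^N\in\cK_q\}.
\]
If $S_\infty$ is light, then $S_N$ is light for all large $N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to an open set $O\supset Q$ in which $S_\infty$ is light. It suffices to prove the assertion for the resulting form, which we again call $\omega$. Choose $R_0$ so that $Q\subset P_{R_0}$ and $\omega=A\omega_0$ outside $P_{R_0-1}$. Let $F$ be a witness for $S_\infty$, and put $U=\{F>1\}$ and $\Sigma=\{s=0\}$.

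\smallskip\noindent\emph{Step 1: a coordinate conjugate to $t$.}
Let $V$ be the gradient of $s$ in the K\"ahler metric. Then $\omega(V,\cdot)=d^cs=dt$, so $V$ is symplectic and preserves $t$. Outside a compact set $V=A^{-1}\partial_s$. Hence $V$ is complete, $ds(V)$ is bounded, and $ds(V)\ge\kappa_0$ for some $\kappa_0>0$. Every trajectory crosses $\Sigma$ exactly once. Let $r(q)$ be the signed flow time from $\Sigma$ to $q$. Then $s=\kappa r$ for a smooth bounded function $\kappa\ge\kappa_0$, and $r=As$ on $\{|x|\ge R_0\}$.

Let $Z=\R\times(\R/2\pi\Z)$, with coordinates $(\rho,\tau)$ and area form $d\rho\wedge d\tau$. Define
\[
v_N=(Nr,Nt):X\to Z .
\]
Regarding $\rho$ and $\tau$ as functions on $X$ through $v_N$, we have $w^N=e^{\kappa\rho+i\tau}$.

Since $dr(V)=1$, the functions $r$ and $t$ are canonically conjugate. Thus, for a compactly supported time-dependent Hamiltonian $h$ on $Z$, the flow of $N^{-2}h\circ v_N$ covers the flow of $h$. This Hamiltonian is supported where $s$ is bounded, and its flow fixes $z$ on $\{|x|\ge R_0\}$. The flow is therefore complete and preserves $\{|x|\le R_0\}$.

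\smallskip\noindent\emph{Step 2: the position of $S_N\setminus U$.}
For $q$ in the compact set $(Q\cap\{s\le0\})\setminus U$ we have $0\notin\cK_q$. Since $\cK$ is closed, these slices stay a fixed distance from $0$. Hence, for a large constant $D$ independent of $N$,
\begin{equation}\label{eq:lower}
\rho\ge-D\quad\text{on }S_N\setminus U .
\end{equation}
For $q\in\Sigma\setminus U$, condition $(*)$ gives a path from $0$ to one of the points $\pm(b+1)$ which avoids $\cK_q$. The same path works for nearby $q$, and any path works for $q\notin Q$. So finitely many paths suffice, and we may assume that they lie in $\{|u|<e^{\kappa_0D}\}$. Continue each along the real axis, away from $0$. We obtain paths $\Gamma_q$ from $0$ to $\infty$ which avoid $\cK_q$ and are real where $|u|\ge e^{\kappa_0D}$.

Finally, $|\re w^N|\le b$ on $S_N$. Thus $v_N$ maps $S_N\cap\{\rho\ge D\}$ into
\[
\mathcal T=\{\rho\ge D,\ |\cos\tau|\le be^{-\kappa_0\rho}\}.
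\]

\smallskip\noindent\emph{Step 3: shortening the two tails of $\mathcal T$.}
Put $\mathcal B=\{D\le\rho\le D+1,\ |\cos\tau|\le\frac12\}$. We claim that, for large $D$, every compact subset of $\mathcal T$ can be moved into $\mathcal B$ by a Hamiltonian isotopy compactly supported in $\{\rho>D\}$.

Choose a smooth $f:[0,\infty)\to[0,1)$ with $f(\xi)=\xi$ near $0$ and $f'(\xi)\ge ce^{-\kappa_0\xi}$, where $c\in(0,1]$ depends only on $\kappa_0$. Put $f_\sigma=(1-\sigma)\id+\sigma f$. On each tail use the coordinates $\xi=\rho-D$ and $\eta=\tau\mp\pi/2$, so that $|\eta|\le2be^{-\kappa_0(D+\xi)}$. The isotopy
\[
(\xi,\eta)\longmapsto\bigl(f_\sigma(\xi),\ \eta/f_\sigma'(\xi)\bigr),\qquad 0\le\sigma\le1,
\]
is generated by a Hamiltonian which is linear in $\eta$ and vanishes near $\xi=0$. It keeps the tail in $\{|\eta|\le2bc^{-1}e^{-\kappa_0D}\}$. Fix $D$ so large that this bound is less than $\frac12$. Cutting off the Hamiltonian near the track of the compact set proves the claim.

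Apply the claim to $v_N(S_N)\cap\{\rho\ge D\}$, and lift the isotopy as in Step~1. Let $S_N'$ be the image of $S_N$ under the resulting symplectomorphism of $X$. It suffices to show that $S_N'$ is light. We have $S_N'\subset\{|x|\le R_0\}$, and by \eqref{eq:lower} every $q\in S_N'\setminus U$ satisfies
\begin{equation}\label{eq:alternative}
\bigl(q\in S_N\ \text{and}\ |Nr(q)|\le D\bigr)\qquad\text{or}\qquad v_N(q)\in\mathcal B .
\end{equation}

\smallskip\noindent\emph{Step 4: a model independent of $N$.}
Let $\Sigma_0=(\Sigma\cap\{|x|\le R_0\})\setminus U$, and consider the compact subset
\[
\cE=\bigl\{(q,\rho,\tau):q\in\Sigma_0,\ |\rho|\le D,\ e^{\kappa(q)\rho+i\tau}\in\cK_q\bigr\}\ \cup\ (\Sigma_0\times\mathcal B)
\]
of $X\times Z$. If $q_N\in S_N'\setminus U$, then by \eqref{eq:alternative} the sequence $(q_N,v_N(q_N))$ is bounded and $s(q_N)\to0$. Since $\cK$ is closed, all its accumulation points lie in $\cE$. Thus any given neighborhood of $\cE$ contains $(q,v_N(q))$ for all $q\in S_N'\setminus U$ once $N$ is large.

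Each slice $\cE_q\subset Z$ is inessential, because its image under the homeomorphism $(\rho,\tau)\mapsto e^{\kappa(q)\rho+i\tau}$ misses $\Gamma_q$. By compactness there are open sets $O_1,\dots,O_m\Subset X$ covering $\Sigma_0$ and inessential compact sets $E_i\subset Z$ with $\cE_q\subset\Int E_i$ for $q\in\overline{O_i}$. Choose $\chi_i\in C_c^\infty(O_i,[0,1])$ with $\sum\chi_i=1$ near $\Sigma_0$. Choose $G\in C_c^\infty(X\times Z,[0,2])$ which equals $2$ near $\cE$ and vanishes on each closed set $\overline{O_i}\times(Z\setminus\Int E_i)$. Define
\[
G_N(q)=G(q,v_N(q)),\qquad G_{N,i}=\chi_iG_N,\qquad F_N=F+\sum_{i=1}^mG_{N,i}.
\]
Then $F_N\ge0$, and $F_N>1$ on $S_N'$ for large $N$.

\smallskip\noindent\emph{Step 5: the estimate of $\nu(F_N)$.}
We have $\|dG_N\|_\infty=O(N)$, so $\{F,G_{N,i}\}=O(N)$. Because $\{G_N,G_N\}=0$, we also have
\[
\{G_{N,i},G_{N,j}\}
=G_N^2\{\chi_i,\chi_j\}+G_N\chi_i\{G_N,\chi_j\}+G_N\chi_j\{\chi_i,G_N\}=O(N).
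\]
The support of $G_{N,i}$ lies in $v_N^{-1}(E_i)$, where $r=O(N^{-1})$. Near this set $\omega(V,\cdot)=dt$ has the primitive $N^{-1}\tau_i\circ v_N=O(N^{-1})$, where $\tau_i$ is a bounded branch of $\tau$ near $E_i$. The flow of $V$ translates $r$, so Lemma~\ref{lem:hofer}(c) gives
\[
\ell(\phi^T_{G_{N,i}})\le\frac{2T}k+\frac{Bk^2}{N^2},
\]
with $B$ independent of $N$, $k$ and $T$. Apply Lemma~\ref{lem:hofer}(b) to add the $G_{N,i}$ one at a time. After enlarging $B$, we obtain
\[
\nu(F_N)\le\nu(F)+m\Bigl(\frac2k+\frac{Bk^2}{N^2T}+BNT\Bigr).
\]
Fix $k$ with $\nu(F)+2m/k<1$ and take $T=N^{-3/2}$. Then $\nu(F_N)<1$ for large $N$, so $F_N$ is a witness for $S_N'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
By conjugation we may assume that $W=\{s\le0\}$. Write $\gamma_N=\gamma_N^W$, and choose $R>0$ with $K\subset P_R$.

Suppose first that $C$ is compact. Set
\begin{equation}\label{eq:model}
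\cK=\bigl\{((z,w),u):(z,w)\in C,\ (ze^{-u},w)\in K\bigr\}.
\end{equation}
On this set $|\re u-x|\le R$, so $\re u$ is bounded. We have $S_\infty=K\cap W\cap C$ and $S_N=\gamma_N(K)\cap C$. To check $(*)$, let $K_w=\{z:(z,w)\in K\}$. By holomorphic convexity and the maximum principle, no component of $\C^*\setminus K_w$ is relatively compact in $\C^*$. Any $z\notin K_w$ can therefore be joined, outside $K_w$, to points $z'$ with $|\log|z'||$ arbitrarily large. Lifting such a path through $u\mapsto ze^{-u}$ gives $(*)$. Lemma~\ref{lem:perforation} now applies.

Next let $\omega=\omega_0$ and let $C$ be any closed set. Put $a=R+1$ and
\[
S=\bigl(\gamma_N(K)\cap C\bigr)\cup\bigl(\gamma_N(P_R)\cap\{|x|\ge a\}\bigr).
\]
Form \eqref{eq:model} with the compact set $C\cap\{|x|\le a+3,\ |s|\le R\}$ in place of $C$, and add to it the set
\[
\{a\le|x|\le a+3,\ |s|\le R,\ |\re u-x|\le R\}.
\]
Each slice that changes becomes a vertical strip not containing $0$. So $(*)$ still holds, and $S_\infty$ is still $K\cap W\cap C$. By Lemma~\ref{lem:perforation}, the set $S_N=S\cap\{|x|\le a+3\}$ is light for large $N$.

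The set $S\cap\{|x|\ge a\}=\{|x|\ge a,\ |s|\le R,\ |x-\re w^N|\le R\}$ is invariant under rotation of $z$. Its slices miss the ray $\arg w=\pi/(2N)$, on which $\re w^N=0$. By Lemma~\ref{lem:ends}, $S$ is light, and hence so is $\gamma_N(K)\cap C$.
\end{proof}

\section{Construction of the K\"ahler form}\label{sec:construction}

We now enlarge the box on which an automorphism has light image, while barely changing the automorphism on a smaller box. Distances are measured in the flat metric of $\omega_0$. Let $\mathcal A$ be the set of finite compositions of the shears $\gamma_N^W$.

\begin{proposition}\label{prop:step}
Let $j\ge1$ and $\alpha\in\mathcal A$, and suppose that $\alpha(P_j)$ is light in $(X,\omega_0)$. For every $\epsilon>0$ there is $\alpha'\in\mathcal A$ such that $\alpha'(P_{j+1})$ is light in $(X,\omega_0)$ and $\dist(\alpha',\alpha)\le\epsilon$ on $P_{j-1/2}$.
\end{proposition}

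\begin{proof}
Choose $R$ with $\alpha(P_j)\subset\Int P_R$, and let $C=\alpha^{-1}(P_R)$. Write $P_j=W_1\cap\dots\cap W_4$ and $P_R=W_1'\cap\dots\cap W_4'$ as intersections of half-spaces. Boxes and their images under automorphisms are holomorphically convex.

The set $P_{j+1}\cap W_1\cap\dots\cap W_4\cap C=P_j$ is light for $\alpha^*\omega_0$. The compact case of Proposition~\ref{prop:cut} gives successively shears $\beta_i=\gamma_{N_i}^{W_i}$ such that
\[
\beta_i\cdots\beta_1(P_{j+1})\cap W_{i+1}\cap\dots\cap W_4\cap C
\]
is light for $\alpha^*\omega_0$, for $i=1,\dots,4$. Put $\beta=\beta_4\beta_3\beta_2\beta_1$. The case $i=4$ says that $\alpha\beta(P_{j+1})\cap P_R$ is light for $\omega_0$.

Now remove $W_1',\dots,W_4'$ in the same way, using the case $\omega=\omega_0$ of Proposition~\ref{prop:cut}. We get a composition $\gamma$ of four shears such that $\gamma\alpha\beta(P_{j+1})$ is light for $\omega_0$.

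At each of the eight steps the exponent may be taken arbitrarily large. So $\beta$ can be made as close to the identity as we wish on $P_{j-1/2}$, and likewise $\gamma$ on $\alpha(P_j)$. Then $\alpha'=\gamma\alpha\beta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The box $P_1$ misses the half-space $\{s\le-2\}$. Since the empty set is light, Proposition~\ref{prop:cut} gives $\alpha_1\in\mathcal A$ with $\alpha_1(P_1)$ light. Given $\alpha_j$, choose $\epsilon_j>0$ with
\[
2\epsilon_j<\dist\bigl(\alpha_j(P_{j-1/2}),\ X\setminus\alpha_j(P_j)\bigr)
\]
and, if $j>1$, with $\epsilon_j\le\epsilon_{j-1}/2$. Let $\alpha_{j+1}$ be given by Proposition~\ref{prop:step} with $\epsilon=\epsilon_j$.

The maps $\alpha_j$ converge locally uniformly to a holomorphic map $\Psi_2:X\to X$ with
\[
\Psi_2(P_{j-1/2})\subset\alpha_j(P_j)\qquad\text{for all }j .
\]
Thus $\Psi_2$ takes every compact set to a light set. It preserves $\Omega$, so it is a local biholomorphism. A local biholomorphism which is a locally uniform limit of injective holomorphic maps is injective. Also $\Psi_2$ induces the identity on $\pi_1(X)$, and so is homotopic to the identity because $X$ is aspherical.

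Put $\Psi=\Psi_2\times\id$ on $X_n=X\times X_{n-2}$, and let $\omega=\Psi^*\omega_0=dd^c(\Phi_0\circ\Psi)$. This is a flat, real-analytic, exact K\"ahler form, and $\Psi^*\Omega=\Omega$ gives $\omega^n=\omega_0^n$. If $L$ is a Lagrangian torus for $\omega$, then $\Psi(L)$ is a Lagrangian torus for $\omega_0$, contained in $K\times X_{n-2}$ for some light $K$. By Proposition~\ref{prop:no-torus} and Lemma~\ref{lem:maslov}, it is null-homologous and has nonzero Maslov class. Since $\Psi$ is a symplectic embedding and a homotopy equivalence, the same holds for $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibrations}]
(i) A holomorphic volume form is closed, and its integral over a closed special Lagrangian is nonzero. So a special Lagrangian torus cannot be null-homologous. If $n=2$, a closed connected oriented Lagrangian $L$ satisfies $\chi(L)=-[L]^2=0$, and is therefore a torus.

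(ii) Suppose that $L$ is a torus leaf, and let $u:(\mathbb D,\partial\mathbb D)\to(X_n,L)$ be smooth. The elements $g$ of the group $X_n$ for which $g\cdot u$ meets $Y$ form a smooth image of $Y\times\mathbb D$, which has measure zero. Take $g$ outside this set and close to the identity, and cut off the translation in a collar of $\partial\mathbb D$ whose image stays away from $Y$. This deforms $u$, with fixed boundary, into $X_n\setminus Y$. The tangent spaces of the foliation then extend $TL$ to a Lagrangian subbundle over the disk, so $u$ has Maslov index zero. As $u$ was arbitrary, this contradicts Theorem~\ref{thm:main}.

(iii) By \cite[Proposition 4.4]{Yuan}, an almost-toric fibration of an exact symplectic four-manifold homotopy equivalent to $\T^2$ has no singular fibers. Apply (ii) with $Y=\varnothing$.
\end{proof}

\section{Complete K\"ahler forms}\label{sec:complete}

We first show that completeness and Ricci-flatness together are rigid, and then that completeness alone does not restore a fibration.

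\begin{proposition}\label{prop:flat}
Every complete Ricci-flat K\"ahler metric on $(\C^*)^2$ is flat.
\end{proposition}

\begin{proof}
Let $\widehat X=\C\times\C^*$ be the cover on which $y$ is real-valued, with the lifted metric. Let $\theta$ be the deck transformation with $y\circ\theta=y+2\pi$.

We first bound the volume of balls $B_R\subset\widehat X$ about a fixed point. Lift $B_R$ to a Dirichlet domain for $\pi_1(\widehat X)=\Z$ in the universal cover. At least $cR$ translates of the lift, with disjoint interiors, lie in a ball of radius $2R$, for a fixed $c>0$. Bishop's inequality gives $\Vol B_R=O(R^3)$.

Next we find a minimizing boundary in $\widehat X$. Let $u_k\in BV(\Int P_k)$ minimize the total variation $\int|dy+Du|$. A minimizer exists by compactness in $BV$, after normalizing the mean. Its lift to any finite cyclic cover is still a minimizer, since averaging over the deck group does not increase this convex functional. Every compactly supported variation in the infinite cyclic cover can be carried out in a finite one. Hence $f_k=y+u_k$ has least gradient on the preimage of $\Int P_k$ in $\widehat X$, and its superlevel sets minimize perimeter there \cite[Theorem~1]{BDG}. (The coarea argument of \cite{BDG} applies to any Riemannian metric.)

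Let $c_k$ be a median of $f_k$ on $B_1$. The set $\{f_k>c_k\}$ fills at most half of $B_1$ and at least half of $\theta(B_1)$. By compactness and regularity for minimizing boundaries \cite[\S37]{Simon}, a subsequence of these sets converges to a locally perimeter-minimizing set $E\subset\widehat X$, whose boundary is a smooth two-sided hypersurface. Both $E$ and its complement have positive measure, so $\partial E\ne\varnothing$.

Comparing $E$ with $E\setminus B_{R'}$ and averaging over $R'\in[R,2R]$, we see that $\partial E\cap B_R$ has area at most $R^{-1}\Vol B_{2R}=O(R^2)$. As the Ricci curvature vanishes, the stability inequality reads
\[
\int_{\partial E}|\mathrm{II}|^2\varphi^2\le\int_{\partial E}|\nabla\varphi|^2 .
\]
By quadratic area growth, logarithmic cutoffs make the right side tend to zero. Hence $\partial E$ is totally geodesic.

Einstein metrics are real-analytic \cite{DK}, and so are their totally geodesic hypersurfaces. In Fermi coordinates near a point of $\partial E$, write the metric as $d\sigma^2+g_\sigma$. The tangential Einstein equations express $g_\sigma''$ as $2\operatorname{Ric}(g_\sigma)$ plus a term quadratic in $g_\sigma'$. Together with $g_0$ and $g_0'=0$, they determine the Taylor series of $g_\sigma$, and they are invariant under $\sigma\mapsto-\sigma$. This reflection is therefore a local isometry. It reverses orientation, so it exchanges the two halves of the Weyl tensor. The self-dual half vanishes on a Ricci-flat K\"ahler surface. Thus the curvature vanishes on an open set, and everywhere by analyticity.
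\end{proof}

\begin{proposition}\label{prop:complete-yuan}
Let $\psi=\Phi_Y-\frac13\log|z_1z_2|^2+2$, with $\Phi_Y$ as in \eqref{eq:yuan}. Then $\omega'=dd^c(\psi-\log\psi)$ is a complete exact K\"ahler form on $X$, and $(X,\omega')$ is symplectomorphic to $(X,dd^c\Phi_Y)$.
\end{proposition}

\begin{proof}
Since $e^{\Phi_Y}\ge\max(1,|z_1|^2,|z_2|^2)$, the function $\psi$ is exhausting and $\psi\ge2$; compare \cite[Proposition 6.2]{Yuan}. We have $dd^c\psi=dd^c\Phi_Y$ and
\[
\omega'=(1-\psi^{-1})\,dd^c\psi+d\log\psi\wedge d^c\log\psi .
\]
So $\omega'$ is K\"ahler. It is complete, because the proper function $\log\psi$ has bounded gradient.

Let $\vartheta_\sigma$ be the Liouville flow of $\lambda=d^c\psi$. It is the gradient flow of $\psi$, and exists for all $\sigma\le0$. Put $h=\log(1-\psi^{-1})$ and $\Xi(q)=\vartheta_{h(q)}(q)$. Since $\lambda$ vanishes on its Liouville field,
\[
\Xi^*\lambda=e^h\lambda=d^c(\psi-\log\psi).
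\]
Thus $\Xi$ is a local symplectomorphism. It fixes the critical points of $\psi$. On a nonconstant maximal trajectory $q(\sigma)$, $-\infty<\sigma<\sigma_+$, it acts by the strictly increasing map $\sigma\mapsto\sigma+h(q(\sigma))$. The function $h$ is bounded. If $\sigma_+<\infty$, then $\psi\to\infty$ and $h\to0$ as $\sigma\to\sigma_+$. Hence $\Xi$ is a bijection on every trajectory, and therefore on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\omega$ be exact, Ricci-flat and complete. By Proposition~\ref{prop:flat}, $(X,\omega)=\C^2/\Gamma$, where $\Gamma\cong\Z^2$ acts freely and properly by holomorphic isometries. By the flat torus theorem \cite[Theorem II.7.1]{BH}, $\Gamma$ acts as a lattice of translations on some real affine plane $\Pi$. The form $\omega$ is constant on the closed surface $\Pi/\Gamma$, so exactness makes $\Pi$ Lagrangian. Its direction $\Pi_0$ then spans $\C^2$ over $\C$. The linear parts of $\Gamma$ are complex linear and fix $\Pi_0$ pointwise, so they are trivial. The projection $\C^2/\Gamma\to\C^2/\Pi_0$ is a Lagrangian torus fibration. It is special for the constant volume forms, which are exactly the holomorphic volume forms of constant norm.

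It remains to drop each hypothesis. Without completeness, Corollary~\ref{cor:fibrations} gives an example. Without Ricci-flatness, use Proposition~\ref{prop:complete-yuan} and Yuan's theorem that $(X,dd^c\Phi_Y)$ has no almost-toric fibration \cite[Theorem 1.4]{Yuan}. Without exactness, take the complete flat K\"ahler form
\[
\omega_0+\tfrac12(dx_1\wedge dx_2+dy_1\wedge dy_2).
\]
It is nonzero on the generator of $H_2(X;\Z)$. The fiber of any smooth two-torus bundle with total space $X$ represents a generator, by the topological argument that opens the proof of \cite[Proposition 5.4]{Yuan}. Such a fiber cannot be Lagrangian.
\end{proof}

\end{document}
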